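\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\otilde}{\tilde{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Numerical Sparsity in Place of Dimension:\\ Faster Eigenvector Computation and Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give faster algorithms for top eigenvector computation and regression. Let $A\in\R^{n\times d}$ have stable rank $r$, and suppose that its rows $a$ satisfy $\norm{a}_1^2/\norm{a}_2^2\le s$ on average. Nothing is assumed about the columns.

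We compute the top eigenvector of $A^\top A$ in time $\otilde(nd+(r/d)\cdot rs/\gap^2)$. Gupta and Sidford (2018) obtained $\otilde(nd+r(s+\sqrt{rs})/\gap^2)$, so we remove the term $\sqrt{rs}$ and gain a further factor $d/r$. On every matrix, numerically sparse or not, the same algorithm runs in time $\otilde(\nnz(A)+r^2/\gap^2)$. This improves the general bound $\otilde(\nnz(A)+rd/\gap^2)$ of Garber et al.\ (2016).

We solve regression in time $\otilde(\nnz(A)+d\sqrt{s\kappa})$, where $\kappa=\norm{A}_F^2/\lambda_{\min}(A^\top A)$. This is at most $\otilde(nd+s\kappa)$, whereas Gupta and Sidford obtained $\otilde(nd+\kappa\sqrt{s\kappa})$. A bound of $\otilde(nd+s\kappa)$ was previously known only when the columns are numerically sparse as well (Carmon et al., 2020), and we sharpen that result too.
\end{abstract}

\section{Introduction}

Stochastic methods for regression and top eigenvector computation read a data matrix one row at a time. They need about $\kappa$ and $r/\gap^2$ steps respectively, and on a dense matrix each step costs $d$ operations \cite{jz,garber}. Often most of the weight of a row lies in a few entries, and one would like to pay only for those. The ratio $s=\norm{a}_1^2/\norm{a}_2^2$, called the numerical sparsity, measures how many they are.

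Gupta and Sidford \cite{gs} showed that numerical sparsity does lead to faster linearly convergent algorithms. Their steps, however, cost $s+\sqrt{rs}$ for eigenvectors and $\sqrt{s\kappa}$ for regression. The natural question is whether $s$ can simply take the place of $d$, giving the running times
\begin{equation}\label{eq:target}
\otilde\left(nd+\frac{rs}{\gap^2}\right)\qquad\text{and}\qquad\otilde(nd+s\kappa).
\end{equation}
These are the bounds for rows that have exactly $s$ nonzero entries. Later work on regression \cite{cjst,bkks} also requires numerically sparse columns. That is a real restriction: it fails for very tall matrices with rows of equal norm, and a single intercept column can violate it.

In this paper we prove both bounds in \eqref{eq:target}, with accelerated versions, and in both cases we obtain more. For eigenvectors the improvement persists when $s=d$, so we also get a faster algorithm for arbitrary matrices.

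\subsection{The Problems}\label{sec:problems}

The input $A\in\R^{n\times d}$ has rows $a_1,\dots,a_n$, has $\nnz=\nnz(A)$ nonzero entries, and has no zero row or column. The eigenvalues of $A^\top A$ are $\lambda_1\ge\dots\ge\lambda_d=\mu$. We set
\[
\gap=\frac{\lambda_1-\lambda_2}{\lambda_1},\quad
r=\frac{\norm{A}_F^2}{\lambda_1},\quad
\kappa=\frac{\norm{A}_F^2}{\mu},\quad
s_i=\frac{\norm{a_i}_1^2}{\norm{a_i}_2^2},\quad
s=\frac{\sum_i\norm{a_i}_1^2}{\norm{A}_F^2}.
\]
Thus $s$ is a weighted average of the $s_i$, and $r,s_i\le d\le\kappa$. We write $\norm{A}_1=\sum_{ij}|A_{ij}|$ for the \emph{entrywise} $\ell_1$ norm and $\norm{x}_H^2=x^\top Hx$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\norm{A}_1^2\le\min\{\nnz,\ ns\}\cdot\norm{A}_F^2 .
\end{equation}

\begin{definition}[Top Eigenvector Problem]
Given $\epsilon\in(0,1)$, find a unit vector $v$ with $\norm{Av}_2^2\ge(1-\epsilon)\lambda_1$.
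\end{definition}

\begin{definition}[Regression Problem]
Suppose $\mu>0$. Given $b$, $x_0$ and $\epsilon\in(0,1)$, find $x$ with $\norm{x-x^*}_{A^\top A}\le\epsilon\norm{x_0-x^*}_{A^\top A}$, where $x^*$ minimizes $\norm{Ax-b}_2$.
\end{definition}

We count operations on real numbers, including elementary functions and random draws. Each algorithm succeeds within its stated time with probability at least $9/10$. The notation $\otilde$ hides factors polylogarithmic in $n$, $d$, $1/\epsilon$, and $1/\gap$ or $\kappa$. We assume that a lower bound on $\gap$, or on $\mu$, is known to within a constant factor. All eigenvector bounds also hold with $\epsilon$ in place of $\gap$, and then no such knowledge is needed.

\subsection{Our Results}

\subsubsection{Top Eigenvector Computation}

Our main running time (Theorem~\ref{thm:eig}) is
\[
\otilde\left(\nnz+\sqrt{\frac{\nnz\cdot\norm{A}_1\norm{A}_F}{\lambda_1\,\gap}}\right).
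\]
Earlier stochastic methods have running times of the form
\begin{equation}\label{eq:V}
\otilde\left(\nnz+\frac{\nnz^{3/4}\,V^{1/4}}{\sqrt{\gap}}\right)\le\otilde\left(\nnz+\frac{V}{\gap^2}\right),
\end{equation}
with $V=rd$ in \cite{garber} and $V=r(s+\sqrt{rs})$ in \cite{gs}. By \eqref{eq:cs}, we achieve \eqref{eq:V} with
\[
V=r^2\cdot\min\left\{1,\ \frac{ns}{\nnz}\right\}.
\]
So $V\le r^2$ for every matrix, and $V=r^2s/d$ for a dense one. By the AM--GM inequality our running time is at most $\otilde(\nnz+r\sqrt{ns}/\gap)$. This in turn is at most each of
\[
\otilde\left(nd+\frac rd\cdot\frac{rs}{\gap^2}\right)\qquad\text{and}\qquad\otilde\left(\nnz+nr+\frac{rs}{\gap^2}\right).
\]

For example, take a dense $d\times d$ matrix with $\gap=d^{-1/2}$. Suppose either that $s=O(1)$ and $r=\Theta(d)$, or that $s=\Theta(d)$ and $r=\sqrt d$. In both cases the better of the bounds of \cite{garber,gs} is $\otilde(d^{17/8})$, and ours is $\otilde(d^2)$.

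For inputs with few nonzero entries, a second algorithm achieves $V=r^{5/4}s^{3/4}$ (Theorem~\ref{thm:eigsparse}). This is the geometric mean of the two terms whose sum appears in \cite{gs}.

\subsubsection{Regression}

Let $\sigma_i=a_i^\top(A^\top A)^{-1}a_i$ be the leverage scores. Our main running time (Theorem~\ref{thm:reg}) is
\[
\otilde\Big(\nnz+\sqrt{d/\mu}\,\sum_i\sqrt{\sigma_i}\,\norm{a_i}_1\Big)
\le\otilde\big(\nnz+d\sqrt{s\kappa}\big)\le\otilde(\nnz+d^2+s\kappa).
\]
Dense regression is therefore solvable in nearly linear time whenever $\kappa\le n^2/s$. The range in \cite{gs} is $\kappa\le(nd)^{2/3}/s^{1/3}$. For example, let $n=d$, $s=O(1)$ and $\kappa=d^2$. Our bound is $\otilde(d^2)$, that of \cite{gs} is $\otilde(d^{7/3})$, and that of \cite{cjst} can be as large as $\otilde(d^{5/2})$.

Theorem~\ref{thm:reg} also gives the running time $\otilde(\nnz+\Lambda(A)/\sqrt\mu)$, where
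\[
\Lambda(A)=\sum_i\norm{A_{i:}}_{2/3}+\sum_j\norm{A_{:j}}_{2/3},\qquad\norm{v}_{2/3}=\Big(\sum_k|v_k|^{2/3}\Big)^{3/2}.
\]
H\"older's inequality gives $\norm{v}_{2/3}\le\sqrt{\nnz(v)}\,\norm{v}_1$. Hence, if $s'$ denotes the value of $s$ for $A^\top$,
\begin{equation}\label{eq:Lambda}
\Lambda(A)\le(\sqrt n+\sqrt d)\norm{A}_1,\qquad \Lambda(A)\le\sqrt{\nnz}\,(\sqrt s+\sqrt{s'})\norm{A}_F .
\end{equation}
By the second inequality, this running time is never worse than that of \cite{cjst}. Finally, Theorem~\ref{thm:regsparse} gives $\otilde(\nnz+\nnz^{5/8}s^{1/4}\sqrt\kappa)\le\otilde(\nnz+\kappa^{4/3}s^{2/3})$, which improves on \cite{gs} at every density.

\paragraph{What remains open.}
We do not know whether $nd$ can always be replaced by $\nnz$ in \eqref{eq:target}. For eigenvectors we prove this when $\nnz\ge nr$, when $s\ge r$, and when $A$ is entrywise nonnegative. For regression we prove it when $\nnz\ge d^2$. We prove no lower bounds. Appendix~\ref{app:dense} shows, however, that improving our bounds for dense square matrices at any level of numerical sparsity would improve the corresponding bounds for general dense matrices.

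\subsection{Overview of Our Approach}

The steps of \cite{gs} are expensive because every step must approximate a row well. Our two main algorithms instead visit large entries often and small entries rarely.

For eigenvectors, shift-and-invert reduces the problem to linear systems in $I-M^\top M$, where $M$ is a multiple of $A$. We round the small entries of $M$ at random to $0$ or $\pm\theta$. The error can be much larger than the gap in spectral norm, so the rounded matrix need not be a good preconditioner. It becomes one after a known diagonal correction, provided that the rounded entries in each row have small $\ell_1$ norm. Every matrix splits into a part with this property and a part whose transpose has it. Treating the two parts in turn divides the number of entries by a constant $K$, at the price of a condition number $O(K^{3/2})$. Chebyshev iteration then makes only $O(K^{3/4})$ calls to the smaller problem, so the costs in the recursion decay geometrically.

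For regression we use a primal-dual system. Each entry of the matrix keeps a stale copy of the coordinate that it multiplies, and refreshes this copy at its own rate. Optimizing the rates gives the quantity $\Lambda$. Leverage score sampling leaves $\otilde(d)$ rows, and then \eqref{eq:Lambda} bounds $\Lambda$ by the $\ell_1$ norms of the rows alone.

For very sparse inputs we keep SVRG with subsampled rows, as in \cite{gs}, and change the analysis. We make the estimator symmetric in distribution and track the second moment matrix of the error in a Frobenius-type norm, rather than through its trace. Fewer samples per row then suffice.

\subsection{Previous Results}

\subsubsection{Regression and Eigenvector Algorithms}

Tables~\ref{tab:eig} and~\ref{tab:reg} list the closest results. The Lanczos method takes time $\otilde(\nnz/\sqrt{\gap})$. If every row has at most $k$ nonzero entries, then \cite{garber} gives $V=rk$ and \cite{agarwal} gives $\otilde(\nnz+k\sqrt{d\kappa})$. The latter can be better than our regression bounds when $k$ is small.

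Derezi\'nski and Sidford \cite{ds} solve regression in time $\otilde(\nnz+d^2\bar\kappa+k^\omega)$. Here $\omega$ is the matrix multiplication exponent and $\bar\kappa$ is a power mean of $\sqrt{\lambda_i/\mu}$ over $i>k$. That bound exploits spectral decay and is incomparable with ours. When most singular values are of the same order as the largest, it is $\otilde(\nnz+\min\{d^{3/2}\sqrt\kappa,d^\omega\})$.

Recursive preconditioning is familiar from Laplacian solvers \cite{st}. Chains with growing regularization, and passing to the transpose by the Woodbury identity, are used in \cite{ds}. Our computation of leverage scores follows \cite{ss,klmms,agarwal}.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.2}
\caption{Top eigenvector computation. The running time is \eqref{eq:V}.}\label{tab:eig}
\begin{tabular}{|l|c|}\hline
\textbf{Algorithm}&$V$\\\hline
Shift-and-invert with SVRG \cite{garber}&$rd$\\
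SVRG with subsampled rows \cite{gs}&$rs+r^{3/2}s^{1/2}$\\\hline
\textbf{Theorem~\ref{thm:eig}}&$r^2\min\{1,ns/\nnz\}$\\
\textbf{Theorem~\ref{thm:eigsparse}}&$r^{5/4}s^{3/4}$\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.2}
\caption{Regression. The running time is $\otilde(\nnz+U\sqrt\kappa)$.}\label{tab:reg}
\begin{tabular}{|l|c|}\hline
\textbf{Algorithm}&$U$\\\hline
Acceleration with leverage score sampling \cite{agarwal}&$d^{3/2}$\\
SVRG with subsampled rows \cite{gs}&$\nnz^{2/3}s^{1/6}$\\
Primal-dual coordinate method \cite{cjst}&$\sqrt{\nnz\cdot\max\{s,s'\}}$\\\hline
\textbf{Theorem~\ref{thm:reg}}&$\min\{d\sqrt s,\ \Lambda(A)/\norm{A}_F\}$\\
\textbf{Theorem~\ref{thm:regsparse}}&$\nnz^{5/8}s^{1/4}$\\\hline
\end{tabular}
\end{table}

\subsubsection{Sparsity Structure}

The nearest predecessor of our regression solver is the method of Carmon, Jin, Sidford and Tian \cite{cjst}. It samples single entries and uses one reference point for the whole matrix. Tables of stale values come from SAGA \cite{saga}, and are used for saddle points and variational inequalities in \cite{bb,diak}. Pulling the iterate towards the stale point is an idea of \cite{cjst19,am}, and Poisson clocks are used for acceleration in \cite{even}. Our contribution is to give each entry its own pull and its own clock. Operators on second moment matrices were used to study stochastic gradient descent in \cite{db}.

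\subsubsection{Entrywise Sparsification}

Entrywise sampling goes back to Achlioptas and McSherry \cite{amc}, and our rounding rule is that of Arora, Hazan and Kale \cite{ahk}. Braverman, Krauthgamer, Krishnan and Sapir \cite{bkks} give nearly optimal spectral norm sparsifiers when rows and columns are both numerically sparse, and use them as preconditioners. We avoid spectral norm approximation of $A$ and measure the error relative to the shifted Gram matrix. Correcting the diagonal of a subsampled Gram matrix is standard in covariance estimation with missing data \cite{lounici}.

\section{Sampling Techniques}\label{sec:sampling}

\subsection{Notation}

For a matrix $M$ with rows $m_i$, let $B(M)=I-M^\top M$. We say that $M$ has \emph{margin} $\gamma\in(0,1]$ if $\norm{M}_2^2\le1-\gamma$. A \emph{$\beta$-solver} for $M$ is a procedure that multiplies vectors by a fixed symmetric matrix $Z$ with
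\[
\beta^{-1}B(M)^{-1}\preceq Z\preceq\beta B(M)^{-1}.
\]
The standard basis vectors are $e_j$, and $|v|$ is the entrywise absolute value of $v$. The letters $C,C_0,C_1,\dots$ denote sufficiently large absolute constants.

We fix a confidence parameter $\ell\ge1+\log(n+d)$, and \emph{w.h.p.}\ means with probability $1-O(e^{-\ell})$. Every matrix $M$ below has at most $n+d$ rows and columns in total. Each algorithm relies on polylogarithmically many such events, so a logarithmic $\ell$ suffices.

\subsection{Sampling Lemmas}

The lemmas of this section are proved in Appendix~\ref{app:sampling}. The first shows that each entry can be assigned to its row or to its column so that no row or column receives much $\ell_1$ mass.

\begin{lemma}[Splitting]\label{lem:split}
Let $\Omega=\{(i,j):M_{ij}\ne0,\ \norm{M_{i:}}_2\le\norm{M_{:j}}_2\}$. In each row, the entries in $\Omega$ have $\ell_1$ norm at most $\norm{M}_F$. In each column, the entries outside $\Omega$ have $\ell_1$ norm at most $\norm{M}_F$.
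\end{lemma}

The second is the usual guarantee for row sampling.

\begin{lemma}[Row Sampling]\label{lem:rows}
Let $M$ have margin $\gamma$. Form $M'$ by keeping each row independently with probability $p_i=\min\{1,C\ell\norm{m_i}_2^2/\gamma^2\}$ and dividing it by $\sqrt{p_i}$. Then w.h.p.\ $\frac12B(M)\preceq B(M')\preceq\frac32B(M)$. The expected number of rows is at most $C\ell\norm{M}_F^2/\gamma^2$, and $\E\norm{M'}_1\le\norm{M}_1$ and $\E\norm{M'}_F^2=\norm{M}_F^2$.
\end{lemma}

To \emph{round} a set $\Omega$ of entries at threshold $\theta$, we treat each $(i,j)\in\Omega$ with $|M_{ij}|<\theta$ independently. We replace $M_{ij}$ by $\theta\sign(M_{ij})$ with probability $|M_{ij}|/\theta$, and by $0$ otherwise. Its variance is $v_{ij}=|M_{ij}|(\theta-|M_{ij}|)$. All other entries are unchanged and have $v_{ij}=0$. Call the result $\tilde M$, and let $D$ be the diagonal matrix with $D_{jj}=\sum_iv_{ij}$. The next lemma is the main estimate behind the eigenvector algorithm.

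\begin{lemma}[Corrected Rounding]\label{lem:round}
Let $M$ have margin $\gamma$. Suppose that in each row the entries in $\Omega$ have $\ell_1$ norm at most $\Phi$, and that
\[
\max\{\norm{M}_F^2,\ \theta\norm{M}_1,\ \theta^2\}\le\Phi^2,\qquad C_0\ell^2\,\theta\Phi\le\gamma .
\]
Then w.h.p.
\[
\tfrac12B(M)\preceq I+D-\tilde M^\top\tilde M\preceq\tfrac32B(M).
\]
In expectation at most $\norm{M}_1/\theta$ entries of $\Omega$ remain nonzero. Moreover $\E\norm{\tilde M}_1=\norm{M}_1$ and $\E\norm{\tilde M}_F^2\le\norm{M}_F^2+\theta\norm{M}_1$.
\end{lemma}

Together these lemmas reduce a system to a sparser system of the same form.

\begin{lemma}[Sparsification Step]\label{lem:step}
Let $N\ge K\ge1$. Let $M$ have no zero row or column, at most $N$ nonzero entries, and margin
\begin{equation}\label{eq:inv}
\gamma\ge C_1\ell^2K^{3/2}\,\norm{M}_1\norm{M}_F/N .
\end{equation}
In expected time $O(N)$ we can compute a matrix $M'$ with no zero row or column such that
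\[
\nnz(M')\le N/K,\qquad\norm{M'}_1\norm{M'}_F\le C_2\sqrt K\,\norm{M}_1\norm{M}_F .
\]
W.h.p.\ $M'$ has margin $\gamma/64$, and one call to any $\beta$-solver for $M'$, with $O(N)$ further operations, gives a $16\beta$-solver for $M$. None of the constants depends on $K$.
\end{lemma}

Our last lemma concerns a symmetric variant of the estimator of \cite{gs}. Fix integers $c_i\ge1$. Let $t_i$ be the part of $a_i$ formed by the entries smaller than $\norm{a_i}_1/c_i$ in absolute value, except that $t_i=0$ if $\nnz(a_i)\le c_i$. A \emph{sparse copy} of $a_i$ is
\[
a_i-t_i+\frac{\norm{t_i}_1}{c_i}\sum_{k=1}^{c_i}\sign(t_{i,j_k})\,e_{j_k},\qquad\Pr(j_k=j)=\frac{|t_{ij}|}{\norm{t_i}_1},
\]
with independent $j_k$. The sum is omitted if $t_i=0$. Now pick $i$ with probability $p_i=\norm{a_i}_2^2/\norm{A}_F^2$, draw two independent sparse copies $\hat a,\hat a'$ of $a_i$, and set $S=\hat a\hat a'^\top/p_i$. After $O(\nnz)$ preprocessing for the alias method, drawing and applying $S$ costs $O(\min\{c_i,\nnz(a_i)\})$.

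\begin{lemma}[Stochastic Approximation of $A^\top A$]\label{lem:est}
We have $\E S=A^\top A$, and $S^\top$ has the same distribution as $S$. For every $X\succeq0$,
\[
\E\tr(XSXS^\top)\le2\norm{A}_F^2\left(\tr(XA^\top AX)+\zeta\norm{X}_F^2\right),
\]
where $\zeta$ is either of
\[
\zeta_1=\sum_i\frac{s_i^2\norm{a_i}_2^2}{c_i^3},\qquad
\zeta_2=\Big(\lambda_1\sum_i\frac{s_i^3\norm{a_i}_2^2}{c_i^4}\Big)^{1/2}.
\]
If $A$ is entrywise nonnegative, we may also take $\zeta_3=\lambda_1\max_is_i/c_i^2$.
\end{lemma}

\section{Applications}

Both problems reduce to linear systems. For each we state the solver first and then the running times. The proofs are in Appendix~\ref{app:apps}.

\subsection{Eigenvector Computation}

Shift-and-invert (Theorem~\ref{thm:si}) requires solving systems in $\lambda I-A^\top A=\lambda B(A/\sqrt\lambda)$, where $A/\sqrt\lambda$ has margin $\Omega(\gap)$. We apply Lemma~\ref{lem:step} repeatedly, shrinking the matrix slightly before each application so that \eqref{eq:inv} holds.

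\begin{lemma}[Solver for Shifted Systems]\label{lem:chain}
Let $M$ have $N$ nonzero entries, no zero row or column, and a given margin $g$. In expected time $O(N)$ we can build a procedure that w.h.p.\ is a $(1+\epsilon)$-solver for $M$, and that runs in time
\[
O\left(\Big(N+\ell\sqrt{N\norm{M}_1\norm{M}_F/g}\Big)\log(2/\epsilon)\right).
\]
\end{lemma}

\begin{theorem}[Top Eigenvector Runtime]\label{thm:eig}
The top eigenvector problem can be solved in time
\[
\otilde\left(\nnz+\sqrt{\frac{\nnz\cdot\norm{A}_1\norm{A}_F}{\lambda_1\,\gap}}\right).
\]
\end{theorem}

Using Lemma~\ref{lem:est} within SVRG gives a second bound, which can be better when $\nnz$ is small.

\begin{theorem}[Top Eigenvector Runtime for Sparse Inputs]\label{thm:eigsparse}
The top eigenvector problem can be solved in time \eqref{eq:V} with
\[
V=\sum_i\frac{\norm{a_i}_2^2}{\lambda_1}\min\big\{\nnz(a_i),\ s_i^{3/4}r^{1/4}\big\}\le r^{5/4}s^{3/4}.
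\]
If $A$ is entrywise nonnegative, $s_i^{3/4}r^{1/4}$ can be replaced by $\sqrt{s_i}$, which gives $V\le r\sqrt s$.
\end{theorem}

\subsection{Linear Regression}\label{sec:reg}

The basic task is to solve $Hx=h$ for $H=M^\top M+\nu I$, where $M$ has $d$ columns and $\nu>0$. Put
\[
\alpha=\sqrt\nu,\qquad J=\begin{pmatrix}0&M^\top\\-M&0\end{pmatrix},\qquad q=\begin{pmatrix}h/\alpha\\0\end{pmatrix}.
\]
The solution of $(\alpha I+J)z=q$ is $z^*=(x^*,Mx^*/\alpha)$, where $x^*=H^{-1}h$. For each ordered pair $(i,j)$ with $J_{ij}\ne0$ we store a stale copy $w_{ij}$ of $z_j$, and we define a weight and a rate by
\[
\pi_{ij}=\frac{|J_{ij}|^{2/3}}{\sum_k|J_{kj}|^{2/3}},\qquad\rho_{ij}=\frac{|J_{ij}|}{\sqrt{\pi_{ij}}}+2\alpha .
\]
Sums involving these quantities run over such pairs only. The algorithm simulates the following process exactly, starting from $z=0$ and $w=0$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
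\textbf{Entrywise refresh.} Each pair $(i,j)$ has an independent Poisson clock of rate $\rho_{ij}$.
\begin{enumerate}
\item When clock $(i,j)$ rings, set $z_i\leftarrow z_i-J_{ij}(z_j-w_{ij})/\rho_{ij}$ and then $w_{ij}\leftarrow z_j$.
\item Between rings, $w$ is constant and
\[
\dot z_i=q_i-\alpha z_i-\sum_jJ_{ij}w_{ij}-\sum_k\rho_{ki}\pi_{ki}(z_i-w_{ki}).
\]
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}[Solver for Regularized Systems]\label{lem:clock}
Entrywise refresh yields $x$ with $\E\norm{x-x^*}_H^2\le\epsilon\norm{x^*}_H^2$ in expected time
\[
O\left(\Big(d+\nnz(M)+\frac{\Lambda(M)}{\sqrt\nu}\Big)\log\frac{2+2\norm{M}_F^2/\nu}{\epsilon}\right).
\]
\end{lemma}

We apply this solver either to $A$ or to a sample of its rows.

\begin{theorem}[Regression Runtime]\label{thm:reg}
The regression problem can be solved in time
\[
\otilde\left(\nnz+\frac1{\sqrt\mu}\min\Big\{\Lambda(A),\ \sqrt d\sum_i\sqrt{\sigma_i}\,\norm{a_i}_1\Big\}\right)\le\otilde\big(\nnz+d\sqrt{s\kappa}\big).
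\]
\end{theorem}

Again SVRG gives a second bound. Since $s_i\le\kappa$, each term of $W$ below is at most the corresponding term $\sqrt{\kappa s_i}\,\norm{a_i}_2^2/\mu$ of \cite{gs}.

\begin{theorem}[Regression Runtime for Sparse Inputs]\label{thm:regsparse}
The regression problem can be solved in time $\otilde(\nnz+\nnz^{5/8}W^{3/8})\le\otilde(\nnz+W)$, where
\[
W=\sum_i\frac{\norm{a_i}_2^2}{\mu}\,\kappa^{1/3}s_i^{2/3}\le\kappa^{4/3}s^{2/3}.
\]
\end{theorem}

\appendix

\section{Preliminaries}

\subsection{SVRG}

The usual analysis of SVRG \cite{jz} assumes a bound on $\E\norm{\Delta x}_2^2$ for the noise matrix $\Delta$. The following version uses a condition that treats the two sides of $\Delta$ alike.

\begin{theorem}[SVRG with a Symmetric Estimator]\label{thm:svrg}
Let $\nu I\preceq H\preceq LI$ with $\nu>0$, and let $x^*=H^{-1}h$. Let $\Delta$ be a random $d\times d$ matrix of mean zero, with the same distribution as $\Delta^\top$, such that
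\begin{equation}\label{eq:var}
\E\tr(X\Delta X\Delta^\top)\le L\tr(XHX)\qquad\text{for all }X\succeq0.
\end{equation}
Put $\eta=1/(10L)$ and $m=\lceil50L/\nu\rceil$. An epoch started at $x_0$ iterates
\[
x_{t+1}=x_t-\eta\big((H+\Delta_t)(x_t-x_0)+Hx_0-h\big)
\]
with independent copies $\Delta_t$ of $\Delta$, and returns $x_t$ for a uniform $t\in\{0,\dots,m-1\}$. Then $O(\log(2dL/(\nu\epsilon)))$ consecutive epochs reduce $\norm{x-x^*}_H^2$ by a factor $\epsilon$ in expectation.
\end{theorem}

\begin{proof}
Call a linear map on symmetric matrices \emph{positive} if it preserves positive semidefiniteness. Let $Q=I-\eta H$, and define the positive maps
\[
\mathcal N(X)=\E\,\Delta X\Delta^\top,\qquad\mathcal R(X)=\sum_{k\ge0}Q^kXQ^k,\qquad\mathcal P=2\eta^2\mathcal R\mathcal N .
\]
Both $\mathcal N$ and $\mathcal R$ are self-adjoint for the trace inner product, and $\mathcal R^{-1}(X)=X-QXQ$. Hence $\mathcal P$ and $\mathcal R$ are self-adjoint for $\langle X,Y\rangle_*=\tr(X\mathcal R^{-1}(Y))$. Since $0\le\tr(XQXQ)\le\tr(XQX)$,
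\begin{equation}\label{eq:star}
\eta\nu\norm{X}_F^2\le\eta\tr(XHX)\le\norm{X}_*^2\le\norm{X}_F^2 .
\end{equation}
So the eigenvalues of $\mathcal R$ lie in $[1,1/(\eta\nu)]$, and $\norm{\mathcal R/m}_*\le1/5$. By the Perron--Frobenius theorem for cones \cite[Chapter 1]{bp}, the spectral radius of the positive map $\mathcal P$ is an eigenvalue with an eigenvector $X\succeq0$. For this $X$, \eqref{eq:var} and \eqref{eq:star} give
\[
\langle X,\mathcal P(X)\rangle_*=2\eta^2\tr(X\mathcal N(X))\le2\eta L\norm{X}_*^2 .
\]
Thus $\norm{\mathcal P}_*\le1/5$.

The error $u_t=x_t-x^*$ satisfies $u_{t+1}=Qu_t-\eta\Delta_t(u_t-u_0)$. With $\Sigma_t=\E u_tu_t^\top$, this gives
\[
\Sigma_{t+1}\preceq Q\Sigma_tQ+2\eta^2\mathcal N(\Sigma_t+\Sigma_0).
\]
Let $\bar\Sigma=\frac1m\sum_{t<m}\Sigma_t$ be the second moment of the output error. Averaging over $t$ and applying $\mathcal R$ gives $\bar\Sigma\preceq\mathcal R(\Sigma_0)/m+\mathcal P(\bar\Sigma+\Sigma_0)$. Iterating this inequality yields
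\[
\bar\Sigma\preceq\mathcal T(\Sigma_0),\qquad\mathcal T=\sum_{j\ge0}\mathcal P^j(\mathcal R/m+\mathcal P).
\]
The map $\mathcal T$ is positive and $\norm{\mathcal T}_*\le\frac54\cdot\frac25=\frac12$. If the initial error is $u$, then after $k$ epochs
\[
\E\norm{x-x^*}_H^2\le\tr\big(H\,\mathcal T^k(uu^\top)\big)\le\sqrt d\,L\,(\eta\nu)^{-1/2}\,2^{-k}\,\norm{u}_H^2/\nu ,
\]
by \eqref{eq:star}.
\end{proof}

We use this theorem with $H=cI\pm A^\top A$ and $\Delta=\pm(S-A^\top A)$, where $0\le c\le L$. The left side of \eqref{eq:var} is then $\E\tr(XSXS^\top)-\tr(XA^\top AXA^\top A)$, which Lemma~\ref{lem:est} bounds. As in \cite{gs}, we store $x_t-x_0$ as a multiple of an explicit vector plus a multiple of $Hx_0-h$. An epoch then costs $O(\nnz)$ plus the cost of drawing and applying at most $m$ copies of $S$.

\subsection{Acceleration}

\begin{theorem}[Preconditioned Chebyshev Iteration; see \cite{st}]\label{thm:cheb}
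Given $\beta\ge1$ and a $\beta$-solver for $M$, one obtains a $(1+\epsilon)$-solver for $M$, for $0<\epsilon\le1$. It uses $O(\beta\log(2/\epsilon))$ calls to the given solver, multiplications by $B(M)$, and vector operations.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{frostig}}]\label{thm:prox}
Let $f$ be $\mu$-strongly convex and let $\nu\ge2\mu$. Suppose that, starting from any $x_0$, the suboptimality for $f(x)+\frac\nu2\norm{x-x_0}_2^2$ can be divided by $4(1+2\nu/\mu)^{3/2}$ in expectation in time $T$. Then the suboptimality for $f$ can be reduced by a factor $\epsilon$ in expectation in time $O(T\sqrt{\nu/\mu}\log(2/\epsilon))$.
\end{theorem}

\subsection{Shift-and-Invert and Concentration}

We use the reduction of \cite{garber} in the following form, applied after $A$ is normalized by the power method.

\begin{theorem}[{\cite[Algorithm 1 and Theorem 3.1]{lazy}}]\label{thm:si}
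Let $g\in(0,1/2]$. With probability $99/100$, one can find a unit vector $v$ whose projection onto the eigenspaces of $A^\top A$ with eigenvalue at most $(1-g)\lambda_1$ has squared norm at most $\epsilon$. Apart from $\otilde(\nnz)$ operations, this requires solving $\otilde(1)$ systems in matrices $\lambda I-A^\top A\succeq(g/12)\lambda I$, each to relative accuracy $e^{-\otilde(1)}$. Here $\otilde$ also hides logarithms of $1/g$.
\end{theorem}

Taking $g=\Theta(\gap)$ with $g\le\gap$ solves the top eigenvector problem. So does taking both $g$ and the accuracy equal to $\epsilon/2$, which gives the gap-free bounds.

\begin{theorem}[{Matrix Bernstein, \cite[Theorem 1.6]{tropp}}]\label{thm:bern}
Let $Y_k$ be independent mean-zero matrices with both dimensions at most $e^\ell$. Suppose that $\norm{Y_k}_2\le R$, and that $\sum_k\E Y_kY_k^\top$ and $\sum_k\E Y_k^\top Y_k$ have norm at most $v$. Then w.h.p.\ $\norm{\sum_kY_k}_2=O(\sqrt{v\ell}+R\ell)$.
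\end{theorem}

\section{Proofs}

\subsection{Sampling Techniques Proofs}\label{app:sampling}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Fix a nonzero row $m_i$. At most $\norm{M}_F^2/\norm{m_i}_2^2$ columns have norm at least $\norm{m_i}_2$. By Cauchy--Schwarz, the entries of $m_i$ in these columns have $\ell_1$ norm at most $\norm{M}_F$. The argument for columns is the same.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rows}]
Let $\xi_i$ indicate that row $i$ is kept. Then $M'^\top M'-M^\top M$ is the sum of $(\xi_i/p_i-1)m_im_i^\top$ over the rows with $0<p_i<1$. Each term has norm at most $R=\gamma^2/(C\ell)$, and the sum of the expected squares is at most $R\,M^\top M\preceq RI$. By Theorem~\ref{thm:bern} the sum has norm at most $\gamma/2$ w.h.p. This suffices because $B(M)\succeq\gamma I$. The expectations are immediate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
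Write $B=B(M)$, $E=\tilde M-M$ and $u=\theta\Phi/\gamma\le1/(C_0\ell^2)$. The entries of $E$ are independent with mean zero, and
\begin{equation}\label{eq:v}
|E_{ij}|\le\theta,\qquad v_{ij}\le\theta^2,\qquad\sum_jv_{ij}\le\theta\Phi,\qquad\sum_{ij}v_{ij}\le\theta\norm{M}_1\le\Phi^2 .
\end{equation}
The claims about expectations follow from the rounding rule and \eqref{eq:v}. For the main claim, we have
\[
B-(I+D-\tilde M^\top\tilde M)=E^\top M+M^\top E+(E^\top E-D).
\]
It suffices to show that each of the three terms has norm at most $1/6$ after multiplication by $B^{-1/2}$ on both sides.

\emph{The linear terms.} Write
\[
B^{-1/2}E^\top MB^{-1/2}=\sum_{ij}Y_{ij},\qquad Y_{ij}=E_{ij}(B^{-1/2}e_j)(B^{-1/2}m_i)^\top .
\]
Then $\norm{Y_{ij}}_2\le\theta\norm{m_i}_2/\gamma\le u$. The Woodbury identity
\begin{equation}\label{eq:wood}
B(M)^{-1}=I+M^\top B(M^\top)^{-1}M
\end{equation}
gives $(B^{-1})_{jj}\le1+\norm{M_{:j}}_2^2/\gamma$. So by \eqref{eq:v}, for every $i$,
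\[
\sum_jv_{ij}(B^{-1})_{jj}\le\theta\Phi+\theta^2\Phi^2/\gamma=\gamma(u+u^2).
\]
Therefore
\[
\sum_{ij}\E Y_{ij}^\top Y_{ij}\preceq\gamma(u+u^2)\,B^{-1/2}M^\top MB^{-1/2}\preceq(u+u^2)I .
\]
For every $j$ we have $\sum_iv_{ij}\norm{B^{-1/2}m_i}_2^2\le\theta^2\Phi^2/\gamma=\gamma u^2$. Therefore
\[
\sum_{ij}\E Y_{ij}Y_{ij}^\top\preceq\gamma u^2B^{-1}\preceq u^2I .
\]
By Theorem~\ref{thm:bern}, w.h.p.\ $\norm{\sum_{ij}Y_{ij}}_2=O(\sqrt{u\ell}+u\ell)\le1/6$.

\emph{The quadratic term.} Let $y_i$ be the rows of $E$, so that $E^\top E=\sum_iy_iy_i^\top$ has mean $D$. Each $\norm{y_i}_2^2$ is a sum of independent variables in $[0,\theta^2]$ and has mean at most $\theta\Phi$. Put $R=6\ell\theta\Phi$. The Chernoff bound and $\theta\le\Phi$ give
\[
\Pr(\norm{y_i}_2^2>R)\le2^{-R/\theta^2}\le e^{-4\ell}.
\]
Let $X_i=y_iy_i^\top$ if $\norm{y_i}_2^2\le R$, and $X_i=0$ otherwise. Then w.h.p.\ $\sum_iX_i=E^\top E$. There are at most $e^\ell$ rows and always $\norm{y_i}_2^2\le e^\ell\theta^2$, so $\norm{D-\sum_i\E X_i}_2\le\theta^2$.

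Next, $\E X_i^2\preceq\E\,\norm{y_i}_2^2\,y_iy_i^\top$. The matrix on the right is diagonal, because the entries of $y_i$ are independent with mean zero. Its $j$th diagonal entry is
\[
\E E_{ij}^4+v_{ij}\sum_{k\ne j}v_{ik}\le\theta^2\sum_kv_{ik}.
\]
By \eqref{eq:v}, $\norm{\sum_i\E X_i^2}_2\le\theta^2\Phi^2$. Theorem~\ref{thm:bern}, applied to $X_i-\E X_i$, now gives w.h.p.
\[
\norm{E^\top E-D}_2=O(\theta\Phi\sqrt\ell+R\ell+\theta^2)=O(\ell^2\theta\Phi)\le\gamma/6 .
\]
Since $B\succeq\gamma I$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
We may transpose freely. Transposition preserves the margin, and if $Z$ is a $\beta$-solver for $M^\top$, then $I+M^\top ZM$ is one for $M$ by \eqref{eq:wood}. We may also delete zero rows, which do not affect $B(M)$, and zero columns, which contribute an identity block.

Put $a=\norm{M}_1$, $f=\norm{M}_F$, $\theta=320Ka/N$ and $\Phi=500\sqrt Kf$. From $a\le\sqrt Nf$, $K\le N$ and \eqref{eq:inv} we get
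\begin{equation}\label{eq:params}
\theta a\le320Kf^2,\qquad\theta\le\Phi,\qquad\theta\Phi\le\frac{160000\,\gamma}{C_1\ell^2}.
\end{equation}
We perform four random steps. Lemmas~\ref{lem:rows} and~\ref{lem:round} each bound three expectations. We repeat each step until all three quantities are at most four times these bounds. By Markov's inequality a trial is accepted with probability at least $1/4$. So the expected time is $O(N)$, and failure probabilities grow by a factor of at most $4$.

\emph{Steps 1 and 2.} Apply Lemma~\ref{lem:rows} to the rows and then to the columns. The result $M_2$ has margin $\gamma/4$, with $\norm{M_2}_1\le16a$ and $\norm{M_2}_F^2\le16f^2$. A $\beta$-solver for $M_2$ gives a $4\beta$-solver for $M$. Both dimensions of $M_2$ are $O(\ell f^2/\gamma^2)$, which by \eqref{eq:params} is at most $1/\theta^2$.

\emph{Step 3.} Take $\Omega$ from Lemma~\ref{lem:split} applied to $M_2$, and round it at threshold $\theta$. By \eqref{eq:params}, Lemma~\ref{lem:round} applies with margin $\gamma/4$. Set $M_3=\tilde M_2(I+D)^{-1/2}$, so that
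\[
B(M_3)=(I+D)^{-1/2}\,(I+D-\tilde M_2^\top\tilde M_2)\,(I+D)^{-1/2}.
\]
There are at most $1/\theta^2$ rows, so $0\preceq D\preceq I$ and $M_3$ has margin $\gamma/16$. If $Z$ is a $\beta$-solver for $M_3$, then $(I+D)^{-1/2}Z(I+D)^{-1/2}$ is a $2\beta$-solver for $M_2$. The rescaling only shrinks entries, so
\[
\norm{M_3}_1\le64a,\qquad\norm{M_3}_F^2\le64(f^2+\theta a),
\]
and at most $64a/\theta$ entries of $\Omega$ are nonzero.

\emph{Step 4.} The entries of $M_3$ outside $\Omega$ are no larger in absolute value than those of $M_2$. In each column they therefore have $\ell_1$ norm at most $4f\le\Phi$. By \eqref{eq:params}, Lemma~\ref{lem:round} applies to these entries of $M_3^\top$ with margin $\gamma/16$. Round and rescale as in Step 3, delete zero rows and columns, and call the result $M'$. It has margin $\gamma/64$, and
\[
\nnz(M')\le\frac{(64+256)a}{\theta}=\frac NK,\qquad\norm{M'}_1\le256a,\qquad\norm{M'}_F^2\le256f^2+512\,\theta a\le\Phi^2 .
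\]
Each of the four steps loses a factor $2$ in the quality of a solver and adds $O(N)$ operations.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
The two copies are unbiased, independent and identically distributed, which gives the first two claims. A sparse copy of $a_i$ has second moment
\[
\Gamma_i\preceq a_ia_i^\top+\frac{\norm{a_i}_1}{c_i}\diag|t_i| .
\]
Let $u\ge0$ be the diagonal of $X$, so that $\norm{u}_2\le\norm{X}_F$. By independence,
\[
\E\tr(XSXS^\top)=\sum_i\frac{\tr(\Gamma_iX)^2}{p_i}
\le2\norm{A}_F^2\sum_i\left(\frac{(a_i^\top Xa_i)^2}{\norm{a_i}_2^2}+\frac{s_i}{c_i^2}\,(|t_i|^\top u)^2\right).
\]
The first terms sum to at most $\sum_i\norm{Xa_i}_2^2=\tr(XA^\top AX)$. It remains to bound the sum of the second terms by $\zeta\norm{u}_2^2$.

For $\zeta_1$, use $\norm{t_i}_2^2\le\norm{t_i}_\infty\norm{t_i}_1\le s_i\norm{a_i}_2^2/c_i$. For $\zeta_2$, use $(|t_i|^\top u)^2\le\norm{a_i}_1\sum_j|A_{ij}|u_j^2$. The total coefficient of $u_j^2$ is then
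\[
\sum_i\frac{s_i\norm{a_i}_1}{c_i^2}|A_{ij}|\le\Big(\sum_i\frac{s_i^3\norm{a_i}_2^2}{c_i^4}\Big)^{1/2}\norm{A_{:j}}_2\le\zeta_2 .
\]
For $\zeta_3$, use $0\le|t_i|^\top u\le a_i^\top u$ and $\norm{Au}_2^2\le\lambda_1\norm{u}_2^2$.
\end{proof}

\subsection{Application Proofs}\label{app:apps}

\subsubsection{Top Eigenvector Computation}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
We first record the cost of increasing the margin. Let $P$ have margin $\gamma$, let $\gamma\le\gamma'\le1$, and put $P'=\sqrt{1-\gamma'}\,P$. Then $B(P')=\gamma'I+(1-\gamma')B(P)$. So $P'$ has margin $\gamma'$, and
\begin{equation}\label{eq:shift}
B(P)\preceq B(P')\preceq(2\gamma'/\gamma)B(P).
\end{equation}
A $2$-solver for $P'$, multiplied by $\sqrt{2\gamma'/\gamma}$, is therefore an $O(\sqrt{\gamma'/\gamma})$-solver for $P$.

Let $K$ be a constant, chosen below. Define $N_k=N/K^k$ and
\[
\gamma_0=\min\big\{1,\ g+C_1\ell^2K^{3/2}\norm{M}_1\norm{M}_F/N\big\},\qquad\gamma_{k+1}=\min\{1,\ C_2K^{3/2}\gamma_k\}.
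\]
Let $M_0=\sqrt{1-\gamma_0}\,M$. If $M_k=0$ or $N_k<K$, we stop, since systems in $B(M_k)$ are then trivial or of constant size. Otherwise we apply Lemma~\ref{lem:step} to $(M_k,N_k,\gamma_k)$, obtain $M_k'$, and put $M_{k+1}=\sqrt{1-\gamma_{k+1}}\,M_k'$.

Hypothesis \eqref{eq:inv} holds at every level by induction. Indeed, $\norm{M_k}_1\norm{M_k}_F/N_k$ grows by a factor of at most $C_2K^{3/2}$ per level, and $M_k=0$ if $\gamma_k=1$. There are $O(\log N)$ levels, and building them takes expected time $O(N)$. Running the construction with $2\ell$ in place of $\ell$ absorbs the union bound over levels.

Let $T_k$ be the running time of a $2$-solver for $M_k$. By \eqref{eq:shift}, a $2$-solver for $M_{k+1}$ gives an $O(K^{3/4})$-solver for $M_k'$. By Lemma~\ref{lem:step} it also gives one for $M_k$. Theorem~\ref{thm:cheb} turns this into a $2$-solver, so
\[
T_k\le C_3K^{3/4}(T_{k+1}+N_k),
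\]
where $C_3$ does not depend on $K$. Choose $K=(2C_3)^4$. Then $T_k/N_k\le\frac12T_{k+1}/N_{k+1}+K/2$, and hence $T_0=O(N)$.

By \eqref{eq:shift} once more, we have an $O(\sqrt{\gamma_0/g})$-solver for $M$ that runs in time $O(N)$. Theorem~\ref{thm:cheb} gives a $(1+\epsilon)$-solver with running time $O(N\sqrt{\gamma_0/g}\log(2/\epsilon))$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eig}]
For each system in Theorem~\ref{thm:si}, the matrix $M=A/\sqrt\lambda$ has margin $g/12=\Omega(\gap)$. Since $\lambda\ge\lambda_1$, we have $\norm{M}_1\norm{M}_F\le\norm{A}_1\norm{A}_F/\lambda_1$. Apply Lemma~\ref{lem:chain}, with fresh randomness for each system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigsparse}]
Consider a system in $H=\lambda I-A^\top A\succeq g\lambda I$. Take $c_i=\lceil s_i^{3/4}(\norm{A}_F^2/\lambda)^{1/4}\rceil$, so that $\zeta_2\le\lambda$. In the nonnegative case take $c_i=\lceil\sqrt{s_i}\rceil$, so that $\zeta_3\le\lambda$. By Lemma~\ref{lem:est},
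\[
\E\tr(XSXS^\top)\le4\norm{A}_F^2\lambda\norm{X}_F^2\le(4\norm{A}_F^2/g)\tr(XHX).
\]
So Theorem~\ref{thm:svrg} applies with $L=\lambda+4\norm{A}_F^2/g$ and $\nu=g\lambda$. An epoch has $O(r/g^2)$ steps of expected cost $O(V/r)$, and the system is solved in expected time $\otilde(\nnz+V/g^2)$.

To accelerate, let $\gamma=\max\{2g,\sqrt{V/\nnz}\}$. We have $\gamma\le2$ because $V\le\nnz$. The matrix $H+\gamma\lambda I$ has the same form as $H$, with $(1+\gamma)\lambda$ and $\gamma/3$ in place of $\lambda$ and $g$. Systems in it are therefore solved in expected time $\otilde(\nnz)$. By Theorem~\ref{thm:prox}, systems in $H$ take expected time $\otilde(\nnz\sqrt{\gamma/g})$. Theorem~\ref{thm:si} and Markov's inequality give \eqref{eq:V}. The upper bounds on $V$ follow from Jensen's inequality.
\end{proof}

\subsubsection{Regression}

\begin{proof}[Proof of Lemma~\ref{lem:clock}]
The state $z=z^*$, $w_{ij}=z_j^*$ is fixed by both the flow and the jumps. We subtract it, so that $q=0$ and $(z,w)$ denotes the error. Put $\delta_{ij}=z_j-w_{ij}$ and
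\[
\Psi=\norm{z}_2^2+\sum_{ij}\pi_{ij}w_{ij}^2 .
\]
The flow and the jumps are linear and the number of rings is Poisson, so all moments are finite. The flow changes $\Psi$ at rate
\[
-2\alpha\norm{z}_2^2-2\sum_{ij}z_iJ_{ij}w_{ij}-2\sum_{ij}\rho_{ij}\pi_{ij}z_j\delta_{ij}.
\]
The jumps change it at expected rate
\[
\sum_{ij}\left(-2z_iJ_{ij}\delta_{ij}+\frac{J_{ij}^2}{\rho_{ij}}\delta_{ij}^2+\rho_{ij}\pi_{ij}(z_j^2-w_{ij}^2)\right).
\]
We have $z^\top Jz=0$ and $z_j^2-w_{ij}^2-2z_j\delta_{ij}=-\delta_{ij}^2$. So the two rates sum to
\[
-2\alpha\norm{z}_2^2-\sum_{ij}\Big(\rho_{ij}\pi_{ij}-\frac{J_{ij}^2}{\rho_{ij}}\Big)\delta_{ij}^2
\le-2\alpha\Big(\norm{z}_2^2+\sum_{ij}\pi_{ij}\delta_{ij}^2\Big)\le-\frac{2\alpha}3\Psi .
\]
The first inequality uses $J_{ij}^2/\rho_{ij}\le|J_{ij}|\sqrt{\pi_{ij}}=(\rho_{ij}-2\alpha)\pi_{ij}$. The second uses $w_{ij}^2\le2z_j^2+2\delta_{ij}^2$ and $\sum_i\pi_{ij}\le1$. Hence $\E\Psi(t)\le e^{-2\alpha t/3}\Psi(0)$.

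Initially $\Psi(0)\le2\norm{z^*}_2^2=2\norm{x^*}_H^2/\nu$. At all times the first block $x$ of the iterate satisfies $\norm{x-x^*}_H^2\le(\nu+\norm{M}_F^2)\Psi$. It therefore suffices to run until time
\[
t=\frac3{2\alpha}\log\frac{2+2\norm{M}_F^2/\nu}{\epsilon}.
\]
Since $\sum_i|J_{ij}|/\sqrt{\pi_{ij}}=\norm{J_{:j}}_{2/3}$, the total rate of the clocks is $\Lambda(M)+4\alpha\,\nnz(M)$.

It remains to handle a ring in $O(1)$ time. The waiting time is exponential with the total rate, and the ringing pair is drawn by the alias method. The flow has the form $\dot z_i=\phi_i-\psi_iz_i$, with $\psi_i>0$ fixed and $\phi_i$ depending only on $w$. A ring of $(i,j)$ changes only $z_i$, $w_{ij}$, $\phi_i$ and $\phi_j$. We store each $z_i$ with the time of its last update, and advance it in closed form when it is needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Suppose that $\frac12A^\top A\preceq\tilde H\preceq3A^\top A$. Then the step $x\leftarrow x-\frac12\tilde H^{-1}A^\top(Ax-b)$ multiplies $\norm{x-x^*}_{A^\top A}$ by at most $5/6$. If the system in $\tilde H$ is solved only to a small constant relative error in the $\tilde H$-norm, the factor is at most $6/7$. So $O(\log(2/\epsilon))$ such solves suffice. By Markov's inequality, Lemma~\ref{lem:clock} provides them w.h.p. Taking $\tilde H=A^\top A+\mu I$ gives the bound with $\Lambda(A)$.

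For the other bound we build $\tilde H$ from a sample of rows. We start with $\nu=\norm{A}_F^2$ and halve it until $\nu\le\mu$, which takes $O(\log2\kappa)$ stages. Let $H_\nu=A^\top A+\nu I$ and $\tau_i(\nu)=a_i^\top H_\nu^{-1}a_i\le\sigma_i$. At the start of each stage we have numbers $u_i$ with
\begin{equation}\label{eq:lev}
\tau_i(\nu)\le u_i\le C_4\tau_i(\nu).
\end{equation}
In the first stage $u_i=\norm{a_i}_2^2/\norm{A}_F^2$ will do.

Form $M$ by keeping row $i$ independently with probability $p_i=\min\{1,C\ell u_i\}$ and dividing it by $\sqrt{p_i}$. Let $\tilde H=M^\top M+\nu I$. The matrix $H_\nu^{-1/2}(\tilde H-H_\nu)H_\nu^{-1/2}$ is a sum to which Theorem~\ref{thm:bern} applies with $R=v=1/(C\ell)$. So w.h.p.\ $\frac12H_\nu\preceq\tilde H\preceq\frac32H_\nu$.

We resample until the number of rows and $\norm{M}_1$ are at most four times their expectations, which are $\sum_ip_i$ and $\sum_i\sqrt{p_i}\norm{a_i}_1$. Since $\sum_i\sigma_i=d$, the matrix $M$ then has $O(d\ell)$ rows. By \eqref{eq:Lambda},
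\[
\Lambda(M)=O\Big(\ell\sqrt d\sum_i\sqrt{\sigma_i}\,\norm{a_i}_1\Big).
\]
As $\nu=\Omega(\mu)$ and $\nnz(M)\le\nnz$, Lemma~\ref{lem:clock} solves systems in $\tilde H$ within the claimed time.

To prepare the next stage, let $P$ be $M$ stacked on $\sqrt\nu I$, so that $P^\top P=\tilde H$. For a standard Gaussian vector $\xi$, let $y=\tilde H^{-1}P^\top\xi$. Then $a_i^\top y$ is a centered Gaussian of variance $a_i^\top\tilde H^{-1}a_i$. Averaging $(a_i^\top y)^2$ over $O(\ell)$ independent draws estimates all these variances within a factor $2$ w.h.p.

We compute $y$ only approximately. W.h.p.\ $\norm{y}_{\tilde H}\le\norm{\xi}_2=O(\sqrt{d\ell})$. So a solve with relative error $1/(C_5\sqrt{d\ell})$ changes $a_i^\top y$ by at most $\frac1{10}(a_i^\top\tilde H^{-1}a_i)^{1/2}$. Thus we obtain every $\tau_i(\nu)$ within an absolute constant factor that does not depend on $C_4$. Since $\tau_i(\nu)\le\tau_i(\nu/2)\le2\tau_i(\nu)$, scaling the estimates gives \eqref{eq:lev} for $\nu/2$.

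In the last stage $\frac12A^\top A\preceq\tilde H\preceq3A^\top A$, as required. Running the two algorithms in parallel gives the minimum of the two bounds. Finally, $\sum_i\sqrt{\sigma_i}\norm{a_i}_1\le\sqrt{ds}\,\norm{A}_F$ by Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regsparse}]
The bound $W\le\kappa^{4/3}s^{2/3}$ is Jensen's inequality. Let $\gamma=\max\{2,(W/\nnz)^{3/4}\}$. Since $s\le d\le\nnz$, we have $\gamma\le2\kappa$. Put $\nu=\gamma\mu$, $H=A^\top A+\nu I$ and $c_i=\lceil(s_i^2\kappa/\gamma)^{1/3}\rceil$. Then $\zeta_1\le\nu$, so by Lemma~\ref{lem:est} we may apply Theorem~\ref{thm:svrg} with $L=3\norm{A}_F^2$.

An epoch has $O(\kappa/\gamma)$ steps, each of expected cost $O\big((\kappa/\gamma)^{1/3}\sum_is_i^{2/3}\norm{a_i}_2^2/\norm{A}_F^2\big)$. A system in $H$ therefore takes expected time $\otilde(\nnz+W\gamma^{-4/3})=\otilde(\nnz)$. By Theorem~\ref{thm:prox} and Markov's inequality, regression takes time $\otilde(\nnz\sqrt\gamma)=\otilde(\nnz+\nnz^{5/8}W^{3/8})$.
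\end{proof}

\section{Comparison with General Dense Matrices}\label{app:dense}

Fix $1\le k\le d$ and put $\beta=\sqrt{k/d}$. We embed general dense problems into problems whose rows all have numerical sparsity at most $4k$.

For eigenvectors, let $G\succeq0$ be $d\times d$ with top eigenvalues $1$ and $1-g$, and let $A=I+\beta G$. Each row of $A$ has $\ell_2$ norm at least $1$ and $\ell_1$ norm at most $1+\sqrt k$, so $s_i\le4k$. The matrices $A^\top A$ and $G$ have the same top eigenvector, and $\gap\ge\beta g/2$. With $n=d$ and $r\le d$, our bound $\otilde\big(nd+(nd\cdot r\sqrt{ns}/\gap)^{1/2}\big)$ becomes $\otilde(d^2/\sqrt g)$. This is the Lanczos bound for $G$.

For regression, let $G$ be an invertible $d\times d$ matrix with unit rows, and let
\[
A=\begin{pmatrix}I&\beta G\\I&-\beta G\end{pmatrix},\qquad b=\begin{pmatrix}h\\-h\end{pmatrix}.
\]
Again $s_i\le4k$, and the solution is $(0,G^{-1}h/\beta)$. Since $A^\top A=\diag(2I,2\beta^2G^\top G)$ and $\norm{A}_F^2\le4d$, we have $\kappa(A)\le2\kappa(G)d/k$. Our bound $\otilde(\nnz+d\sqrt{s\kappa})$ becomes $\otilde(d^{3/2}\sqrt{\kappa(G)})$. This is the bound of \cite{agarwal} for $G$.

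Neither outcome depends on $k$. A polynomial improvement of our bounds at these parameters, even for $s=O(1)$, would therefore give the same improvement for these general dense problems.

\end{document}
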